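\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\GF}{{\mathrm{GF}}}
\newcommand{\Alt}{{\mathrm{Alt}}}
\newcommand{\diag}{{\mathrm{diag}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Presentations of bounded size for classical groups]{Presentations of bounded size on standard generators for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite classical group of rank $r$ over $\GF(q)$, and each of its
central quotients, has a presentation on its standard generators that can be
written with an absolutely bounded number of letters and exponents. It has
$O(1)$ relations and the optimal bit-length $O(\log r+\log q)$; the previous
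bounds were $O(r)$ and $O(r+\log q)$. In large rank, at most 16 relations are
needed on the standard generators, and at most 8 on a suitable set of three
generators. We also give an explicit presentation for $S_n$ on $(1,2)$ and
$(1,2,\ldots,n)$ with eight relations and bit-length $O(\log n)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A constructive recognition algorithm for a finite classical group $G$ receives
a group that is believed to be a central quotient of $G$, and finds in it the
images of a fixed sequence of at most eight matrices. These are the
\emph{standard generators} of $G$, defined in \cite{even,odd}. The algorithms
are randomised, and their output is certified by evaluating the relators of a
presentation on the elements found. The presentation must therefore be on the
standard generators, and the cost of the check depends on the number and length
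of its relators.

Leedham-Green and O'Brien \cite{LGO} supplied such presentations. As in their
paper, a \emph{classical group} is one of $\SL(d,q)$, $\Sp(2n,q)$, $\SU(d,q)$,
$\Omega^{\pm}(2n,q)$ and $\Omega(2n+1,q)$, with $q$ odd in the last case. For a
group of rank $r$, their main theorem gives $O(r)$ relations and bit-length
$O(r+\log q)$. On other generating sets, a bounded number of relations and
bit-length $O(\log r+\log q)$ were already known \cite{GKKL,JEMS}. We attain
these bounds on the standard generators, in a form stronger than was known for
any generating set.

\subsection{The main result}
A \emph{power word} on a set $X$ is an expression built from members of $X$ by
forming products and integer powers. Its \emph{size} is the total number of
letters and exponents that it displays. Thus $(ab)^{n-1}b^{-n}$ has size 5 for
every $n$.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be a
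classical group of rank $r$ over $\GF(q)$, or a central quotient of one. Then
$G$ has a presentation on its standard generators whose relators are power words
of total size at most $c$, with exponents of absolute value at most $(rq)^c$.
In particular, it has $O(1)$ relations and bit-length $O(\log r+\log q)$.
\end{theorem}

No auxiliary generators are used. The bit-length is optimal as a bound in terms
of $r$ and $q$, since each family contains at least a constant times
$rq/\log q$ non-isomorphic groups of rank at most $r$ over fields of order at
most $q$.

A presentation of a finite group on $s$ generators has at least $s$ relations.
In large rank we come close to this minimum without losing control of the size.

\begin{theorem}\label{few}
There is an absolute constant $r_0$ with the following property. Let $G$ be a
classical group of rank $r\ge r_0$, with $s\le 8$ standard generators. Put $k=7$
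if $G$ is orthogonal and $q$ is odd, and $k=6$ otherwise. Then $G$ has a
presentation on three generators with $k$ relations, and one on its standard
generators with $s+k$ relations. One further relation defines any given central
quotient. All these presentations satisfy the bounds of
Theorem $\ref{main}$.
\end{theorem}

The dependence on $r$ in \cite{LGO} comes from the symmetric group, for which
our result is completely explicit.

\begin{theorem}\label{symmain}
The group $S_n$ has a presentation on $(1,2)$ and $(1,2,\ldots,n)$ with at most
eight relations, bounded size, and bit-length $O(\log n)$.
\end{theorem}

We prove Theorem \ref{symmain} in Section \ref{sym}. Sections \ref{sl2} and
\ref{su3} treat $\SL(2,q)$ and $\SU(3,q)$, and Section \ref{bounded} treats all
groups of bounded rank. Theorems \ref{main} and \ref{few} are proved in Sections
\ref{large} and \ref{six}.

\subsection{Related work}
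Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL,JEMS} give presentations for
the finite simple groups of Lie type, other than ${}^2G_2(q)$, with at most 49
relations and bit-length $O(\log r+\log q)$. For $\SL(d,q)$ they use 6
generators and 25 relations. Theorem \ref{few} lowers these counts in large
rank. The obstacles to rewriting their presentations on the standard generators
are described in \cite[Section 1.2]{LGO}.

The presentations of both \cite{JEMS} and \cite{LGO} encode a minimal polynomial
for $\GF(q)$, so their size grows with the degree of the field over its prime
field. The introduction to the arXiv version of \cite{JEMS} asks whether a
bounded number of exponents can be achieved for fields of unbounded degree.
Theorem \ref{main} shows that it can for classical groups.

Bray {\it et al.} \cite{BCLO} present $S_n$ on two generators with $O(\log n)$
relations and bit-length $O(\log^2n)$. Presentations with boundedly many
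relations and bit-length $O(\log n)$, on specially chosen generators, appear in
\cite{BCLO,GKKL,JEMS}; see \cite{Huxford} for corrections to \cite{JEMS}.
Rewriting such a presentation on $(1,2)$ and $(1,2,\ldots,n)$ keeps the number of
relations bounded, but the bit-length obtained in \cite[Section 2]{LGO} is then
$O(n\log n)$.

\subsection{Our approach}
We follow \cite{GKKL,JEMS} in assembling a classical group from a subgroup of
bounded rank and a permutation group, and in letting an affine group permute the
generators of Carmichael's presentation for an alternating group. We add three
ingredients.

The first is a power word of bounded size, in a transposition and a long cycle,
that multiplies by a primitive root modulo a prime.

The second is that every finite field is defined by a bounded number of
trinomial relations in a primitive element. We deduce this from a sum-product
theorem of Tao \cite{Tao}. The closest earlier result that we know is due to
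Grigorescu, Kaufman and Sudan \cite{GKS}. They use additive combinatorics and a
counting argument to show that certain binary cyclic codes of Mersenne prime
length are spanned by the shifts of one word of bounded weight.

The third replaces a bounded list of relators by a single product of their
conjugates. The conjugates have disjoint supports in a fixed alternating group,
and this forces every relator on the list to be central.

\subsection{Comments on length}\label{length}
The following terms refer to families indexed by the groups under discussion.
\emph{Bounded} means bounded by an absolute constant. A power word is
\emph{compact} if its size is bounded and its exponents are bounded by a fixed
power of $rq$ (of $n$, for permutation groups of degree $n$). An element is
\emph{compact in} a set $X$ if it is the value of a compact word on $X$. This
notion is transitive, because substituting compact words into a compact word
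gives a compact word. Two sets are \emph{equivalent} if each member of either is
compact in the other.

A presentation is \emph{compact} if it has boundedly many generators and
relators, and its relators are compact. Its bit-length, the number of bits
needed to write it with binary exponents, is then $O(\log r+\log q)$.

Long products are made compact by the form of Horner's rule used in
\cite{GKKL,JEMS}:
\begin{equation}\label{horner}
x\,x^{y}x^{y^2}\cdots x^{y^{k-1}}=(xy^{-1})^ky^k .
\end{equation}
To change generators we use the argument of \cite[Lemma 2.1]{GKKL}.

\begin{lemma}\label{change}
Let $\{X\mid R\}$ be a compact presentation for a finite group $H$, and let $Y$
be a subset of $H$ of bounded size that is equivalent to $X$. Then $H$ has a
compact presentation on $Y$ with $|R|+|Y|$ relations.
\end{lemma}
\begin{proof}
Write $x=u_x(Y)$ and $y=v_y(X)$ using compact words. Substitute $u_x$ for $x$ in
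the relators $R$ and in the relations $y=v_y(X)$. The group so presented maps
onto $H$. It is generated by the $u_x$, which satisfy $R$, so its order is at
most $|H|$.
\end{proof}

A subset of $H$ is \emph{full} if it has bounded size and every element of $H$
is compact in it. We call $H$ \emph{tame} if it has a compact presentation on a
full set. By Lemma \ref{change} it then has one on every full set. Groups of
bounded order are tame, as are boundedly generated abelian groups of exponent
$q^{O(1)}$.

\begin{lemma}\label{ext}
An extension of a tame group by a tame group is tame. So is the quotient of a
tame group by a boundedly generated normal subgroup.
\end{lemma}
\begin{proof}
Let $K\trianglelefteq H$, let $X$ be full for $K$, and let $Y$ lift a full set
for $H/K$. Then $X\cup Y$ is full for $H$. To a presentation for $K$ add
relations expressing each $x^y$, and each relator for $H/K$ evaluated on $Y$, as
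a compact word on $X$. The result presents $H$. For the second statement, add
the generators of the normal subgroup as relators.
\end{proof}

\subsection{Notation}
Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. We write $\Gamma$
for the group defined by the presentation under discussion. Its relations always
hold in the intended group, so $\Gamma$ maps onto that group. Hence a subgroup
whose defining relations are among those of $\Gamma$ may be regarded as a
subgroup of $\Gamma$.

\section{Presentations for the symmetric and alternating groups}\label{sym}

\subsection{Generators and notation}
Let $n\ge7$. In this section $p$ is an odd prime such that
$$2p+1\le n\le 3p+1,$$
and $k<p$ is a primitive root modulo $p$. If $n\le88$ then one of
$3,5,7,11,17,23,29$ serves as $p$. For larger $n$ we use Nagura's theorem
\cite{Nagura} that there is a prime between $\xi$ and $6\xi/5$ whenever
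$\xi\ge25$.

Let $a$ and $b$ stand for $(1,2)$ and $(1,2,\ldots,n)$, and put
$a_i=a^{b^{i-1}}$ for $i\in\mathbb Z$. In the free group,
\begin{equation}\label{cycle}
a_{m-1}\cdots a_2a_1=b^{1-m}(ba)^{m-1},
\end{equation}
and for $m\le n$ this word stands for $(1,2,\ldots,m)$. We use the
abbreviations
\begin{gather*}
z=a_2a_1,\qquad x=a_{p+1}\cdots a_3=b^{-p-1}(ba)^{p-1}b^2,\qquad y=x^{b^p},\\
t=(a_{p+2})^{xy^{-1}},\qquad \mu=(txy^k)^p(txy)^p .
\end{gather*}
As permutations, $z=(1,2,3)$, $x=(3,\ldots,p+2)$, $y=(p+3,\ldots,2p+2)$ and
$t=(3,2p+2)$. Here $2p+2$ is read as $1$ if $n=2p+1$.

For $i$ modulo $p$, let $P_i$ be the image of $3$ under $x^i$, and $Q_i$ the
image of $2p+2$ under $y^i$. If $p\nmid j$ then, by \eqref{horner}, $(txy^j)^p$
is the product of the transpositions $(P_i,Q_{ji})$. So $\mu$ maps $P_i$ to
$P_{ki}$, fixes $Q_0$, and fixes every point outside the supports of $x$ and
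$y$. In particular it fixes $1$, $2$ and $3$, and conjugates $x$ to $x^k$.

\subsection{A presentation for $S_n$}
Moore's presentation (see \cite[Theorem 2.1]{LGO}) has at most six relations if
$n\le6$. Thus Theorem \ref{symmain} follows from the next result.

\begin{theorem}\label{sympres}
For $n\ge7$, the following eight relations on $\{a,b\}$ define $S_n$.
\begin{enumerate}
\item[(i)] $a^2=1$, $z^3=1$, $(zz^x)^2=1$.
\item[(ii)] $(ax)^p=a$.
\item[(iii)] $x^\mu=x^k$, $z^\mu=z$.
\item[(iv)] $[xa_2,(xz)^{-1}b]=1$.
\item[(v)] $b^n=(ba)^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The relations hold in $S_n$. For (iv), note that $xa_2=(2,\ldots,p+2)$ and
$xz=(1,\ldots,p+2)$, so $(xz)^{-1}b$ fixes $2,\ldots,p+2$.

We first find a copy of $S_{p+2}$ in $\Gamma$. By (ii), $a$ commutes with $ax$,
and so with $x$. As $p$ is odd, (ii) then gives $x^p=1$. Put $z_i=z^{x^i}$ for
$i$ modulo $p$. By (iii), $z_i^\mu=z_{ki}$. Since $x$ and $\mu$ generate a
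2-transitive group on the suffices, (i) gives $z_i^3=(z_iz_j)^2=1$ for all
$i\ne j$. These are Carmichael's defining relations for $A_{p+2}$ on the
3-cycles $(1,2,P_i)$; see \cite{Carmichael} or \cite[Section 3]{JEMS}. Moreover
$a$ inverts $z$, and hence every $z_i$. So
$H=\langle a,z_0,\ldots,z_{p-1}\rangle$ has order at most $(p+2)!$, and maps
isomorphically onto $S_{p+2}\le S_n$. Any element of $\Gamma$ that normalises
$H$, such as $x$, acts on $H$ as its image in $S_n$ does.

For $1\le i\le p+1$ let $s_i\in H$ correspond to $(i,i+1)$. We claim that
$s_i=a_i$. Certainly $s_1=a_1$ and $s_2=za=a_2$. Put $d=xz$, so that
$s_i^d=s_{i+1}$ for $i\le p$. Then $d^{-1}b$ centralises $s_2$, and by (iv) it
centralises $xa_2$. It therefore centralises $s_2,\ldots,s_{p+1}$, which are
conjugates of $s_2$ by powers of $xa_2$. Hence $s_i^b=s_{i+1}$ for $i\le p$, and
the claim follows.

Conjugation by $b$ now shows that $(a_ia_{i+1})^3=1$ for all $i$, and that the
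statement
$$C(D):\qquad [a_i,a_j]=1\ \text{ whenever }\ 2\le|i-j|\le D$$
holds for $D=p$. By (v) and \eqref{cycle}, $b=a_{n-1}\cdots a_1$. Put
$$f=bd^{-1}=a_{n-1}\cdots a_{p+2}.$$
Since $a_p^b=a_{p+1}=a_p^d$, the element $f$ centralises $a_p$.

Assume $C(D)$, where $p\le D<n-1-p$, and let $j=p+D$. Write
$$f=(a_{n-1}\cdots a_{j+2})\,(a_{j+1}a_j)\,(a_{j-1}\cdots a_{p+2}).$$
The first factor centralises $a_j$, because $n-1-j\le 2p-D\le D$. The second
conjugates $a_j$ to $a_{j+1}$. The third centralises $a_{j+1}$, because
$j+1-(p+2)<D$. So $a_{j+1}=a_j^f$ commutes with $a_p^f=a_p$, which proves
$C(D+1)$.

Thus $C(n-1-p)$ holds, and $n-1-p\ge\lfloor n/2\rfloor$. By (v), $b^n$ is
central, so $a_{i+n}=a_i$, and $C(n-2)$ follows. The elements
$a_1,\ldots,a_{n-1}$ generate $\Gamma$ and satisfy the Coxeter relations for
$S_n$.
\end{proof}

\subsection{A presentation for $A_n$}
Let $\kappa_n=(1,2,\ldots,n)$ if $n$ is odd, and $\kappa_n=(2,3,\ldots,n)$ if
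$n$ is even. We continue to write $z=(1,2,3)$.

\begin{corollary}\label{alt}
The group $A_n$ has a compact presentation on $\{z,\kappa_n\}$. Every even
permutation that is compact in $\{a,b\}$ is compact in $\{z,\kappa_n\}$.
\end{corollary}
\begin{proof}
Let $F_0$ be the preimage of $A_n$ in the free group on $\{a,b\}$, and take the
transversal $\{1,a\}$. Suppose that $w$ is a compact word and
$sws'^{-1}\in F_0$, where $s,s'\in\{1,a\}$. Then $sws'^{-1}$ is compact in the
three Schreier generators of $F_0$, by induction on the size of $w$. Indeed, for
a product we insert $s''^{-1}s''$ between the factors, for the appropriate $s''$.
For a power we write $v^m=(v^2)^jv^\epsilon$ with $\epsilon\in\{0,1\}$, and use
$s(v^2)^js^{-1}=(sv^2s^{-1})^j$, treating $v^2$ as a product.

Hence the Reidemeister--Schreier process turns Theorem \ref{sympres} into a
compact presentation for $A_n$. The Schreier generators stand for $1$,
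$\kappa_n$ and $\kappa_nz^{\pm1}$, so Lemma \ref{change} applies.
\end{proof}

\section{A presentation for $\SL(2,q)$}\label{sl2}

\subsection{Defining a field by trinomials}
Let $F$ be a finite field of characteristic $p$ and order $m+1>3$, with
primitive element $\omega$.

\begin{theorem}\label{field}
There is a subset $C$ of $F\setminus\{0,-1\}$, of bounded size, such that every
endomorphism $\phi$ of $F^\times$ satisfying
\begin{equation}\label{zech}
\phi(1+c)=1+\phi(c)
\end{equation}
for all $c\in C$ is the restriction of an automorphism of $F$.
\end{theorem}

We need three results from additive combinatorics. Given $K\ge2$, write
$X\lesssim Y$ for $X\le K^{O(1)}Y$. Let $A$ be a non-empty subset of a finite
commutative ring with identity.
\begin{enumerate}
\item[(A1)] If $a_1+a_2=a_3+a_4$ has $\gtrsim|A|^3$ solutions in $A$, then some
$A'\subseteq A$ has $|A'|\gtrsim|A|$ and $|A'+A'|\lesssim|A|$.
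\item[(A2)] If $|A+A|\lesssim|A|$ then $|A+A-A|\lesssim|A|$.
\item[(A3)] Suppose that $A$ consists of units, and that
$|A+A|\lesssim|A|$ and $|A\cdot A|\lesssim|A|$. Then either $A-A$ contains
$\gtrsim|A|$ non-units, or there are $a\in A$ and a subring $S$ with
$|S|\lesssim|A|$ and $|A\cap aS|\gtrsim|A|$.
\end{enumerate}
The first two are the Balog--Szemer\'edi--Gowers theorem and the
Pl\"unnecke--Ruzsa estimate \cite[Chapter 2]{TV}. The third combines the
Katz--Tao lemma with the homogeneous sum-product theorem for a set containing an
invertible element, both stated in \cite[Section 1]{Tao}.

Let $P(\phi)$ be the proportion of $c\in F\setminus\{0,-1\}$ that satisfy
\eqref{zech}. The endomorphisms $x\mapsto\phi(x)^{p^i}$ form the \emph{class} of
$\phi$. They all satisfy \eqref{zech} for the same values of $c$.

\begin{lemma}\label{count}
There is an absolute constant $c_0\in\mathbb N$ such that, for every $K\ge2$, at
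most $K^{c_0}$ classes have $P(\phi)\ge1/K$.
\end{lemma}
\begin{proof}
Suppose that $P(\phi)\ge1/K$, and let $h=|\phi(F^\times)|$. The graph
$\Lambda=\{(x,\phi(x)):x\in F^\times\}$ is a cyclic group of $m$ units of the
ring $F\times F$. The equation $g_1+g_2=g_3$ has at least $m(m-1)/K$ solutions in
$\Lambda$. By the Cauchy--Schwarz inequality, $g_1+g_2=g_3+g_4$ has
$\gtrsim m^3$ solutions. So (A1) gives $A\subseteq\Lambda$ with $|A|\gtrsim m$
and $|A+A|\lesssim m$. Since $|A\cdot A|\le m$, we may apply (A3).

Suppose first that $A-A$ contains a set $D$ of $\gtrsim m$ non-units. Members of
$\Lambda$ with the same first coordinate are equal, so
$D\subseteq F\times\{0\}$. The second coordinate takes at least
$|A|h/m\gtrsim h$ values on $A$. By (A2),
$$mh\lesssim|A+D|\le|A+A-A|\lesssim m,$$
and so $h\lesssim1$.

In the other case, $S\cap\Lambda$ is a subgroup of $\Lambda$ of some index
$k\lesssim1$, so $S$ contains the ring generated by
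$(\omega^k,\phi(\omega)^k)$. If the two coordinates have different minimal
polynomials over $\GF(p)$, then this ring is the direct product of the fields
that they generate. Then $mh/k^2\le|S|\lesssim m$, and again $h\lesssim1$. If the
minimal polynomials agree, then some member $\phi'$ of the class of $\phi$ has
$\phi'(\omega)^k=\omega^k$, and $x\mapsto\phi'(x)/x$ has image of order at most
$k$.

For each $M$, at most $M^2$ endomorphisms of a cyclic group have image of order
at most $M$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{field}$]
Choose $2c_0+2$ elements of $F\setminus\{0,-1\}$ uniformly and independently.
For $i\ge1$, at most $2^{2c_0i}$ classes have $2^{-i-1}\le P(\phi)<2^{-i}$. So
the expected number of classes with $P(\phi)<1/2$ that satisfy \eqref{zech} at
every chosen element is at most
$$\sum_{i\ge1}2^{2c_0i}\,2^{-(2c_0+2)i}=1/3 .$$
Fix a choice for which there are none. At most $2^{c_0}$ classes have
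$1/2\le P(\phi)<1$. For each of them adjoin an element at which \eqref{zech}
fails, and let $C$ be the resulting set.

If \eqref{zech} holds on $C$ then $P(\phi)=1$. Hence
$\phi(x+y)=\phi(x)+\phi(y)$ whenever $x$, $y$ and $x+y$ are non-zero. Taking
$x=1+c$ and $y=-1$ gives $\phi(-1)=-1$. So $\phi$, extended by $\phi(0)=0$, is
additive.
\end{proof}

\subsection{A presentation for an affine group}
\begin{theorem}\label{affine}
Let $F$ be $\GF(q)$ or $\GF(q^2)$. Let $T$ be a cyclic group of order at most
$q^2$ that acts on $F$ through a homomorphism onto a subgroup of index $k\le3$ in
$F^\times$. Then $F\rtimes T$ is tame.
\end{theorem}
\begin{proof}
We may assume that $|F|=m+1>3$. Let $T_0$ be the kernel of the action, and let
$t\in T$ act as $\omega^k$. As generators we take a generator of $T$ and
$u_0,\ldots,u_{k-1}$, where $u_i$ stands for $\omega^i\in F$. Define
$u_{i+kj}=u_i^{t^j}$ for $j\in\mathbb Z$. We impose the relation defining $T$
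and, for $0\le i<k$, the following relations.
\begin{enumerate}
\item[(i)] A generator of $T_0$ centralises $u_i$.
\item[(ii)] $u_i^p=[u_i,u_{i+1}]=1$.
\item[(iii)] $u_iu_{i+a}=u_{i+b}$, for each pair $0\le a,b<m$ with
$\omega^a\in C\cup\{\omega\}$ and $\omega^b=1+\omega^a$.
\end{enumerate}
This presentation is compact. By conjugation its relations hold for every $i$,
and $u_{i+m}=u_i$ by (i).

We show that the $u_i$ commute by an argument of Baumslag \cite{Baumslag},
versions of which are used in \cite{GKKL,LGO}. Suppose that $[u_i,u_j]=1$
whenever $|i-j|\le l$, where $l\ge1$. Taking $a=1$ in (iii), we see that
$u_iu_{i+1}$ commutes with $u_{i+l}u_{i+l+1}$. So does $u_{i+1}$, and hence so
does $u_i$. Therefore $[u_i,u_{i+l+1}]=1$.

The $u_i$ thus generate an elementary abelian normal subgroup of $\Gamma$. Under
$x^i\mapsto u_i$ it is an image of $\GF(p)[x]/I$, where $I$ is the ideal
generated by $x^m-1$ and the trinomials $1+x^a-x^b$. A generator of $I$ has
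distinct roots, all in $F^\times$. If $\eta$ is one of them, then the
endomorphism $\omega\mapsto\eta$ satisfies \eqref{zech} on $C$, so $\eta$ is a
Galois conjugate of $\omega$. Hence $|\GF(p)[x]/I|\le|F|$, and
$\Gamma\cong F\rtimes T$. Every non-zero element of $F$ is one of the $u_i$, so
the generating set is full.
\end{proof}

\subsection{Completing the presentation for $\SL(2,q)$}\label{complete}
Let $H$ be $\SL(2,q)$ or $\SU(3,q)$. Let $B=XT$ be a Borel subgroup, with $X$
unitriangular and $T$ diagonal, and let $w\in H$ be antidiagonal. Then
$H=B\cup BwX$, so a full set for $B$ together with $w$ is full for $H$. For each
$x\in X\setminus\{1\}$ there is a relation
$$R(x):\qquad x^w=x'twx'' \qquad(x',x''\in X,\ t\in T).$$
To present $H$ it suffices to take a presentation for $B$, relations giving
$w^2\in T$ and the action of $w$ on $T$, and all the relations $R(x)$. For these
make $B\cup BwX$ closed under multiplication.

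\begin{theorem}\label{sl2tame}
The group $\SL(2,q)$ is tame.
\end{theorem}
\begin{proof}
The group $B$ is tame by Theorem \ref{affine}. Since $w$ normalises $T$, the
relation $R(x)$ implies $R(x^t)$ for $t\in T$. There are at most two orbits of
$T$ on $X\setminus\{1\}$, so at most two relations $R(x)$ are needed.
\end{proof}

\section{A presentation for $\SU(3,q)$}\label{su3}

\subsection{Generators and notation}
We may assume that $q>3$. Let $B=XT$ be as in Section \ref{complete}, let
$\Delta$ generate $T$, and let $Z$ be the centre of $X$. We identify $X/Z$ with
$\GF(q^2)$, and write $Z=\{\zeta(s):s\in\GF(q)\}$ with $\zeta$ additive. The
group $T$ acts on $Z$ as $\GF(q)^\times$, and on $X/Z$ as the subgroup of index
$\gcd(3,q+1)$ in $\GF(q^2)^\times$. For $s\in\GF(q)^\times$, the element
$h(s)=\diag(s^{-1},1,s)$ acts as $s$ on $X/Z$ and as $s^2$ on $Z$. Let $\theta$
be a primitive element of $\GF(q)$.

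By Theorem \ref{affine}, $ZT$ and $B/Z$ are tame. Choose $Y_1\subseteq Z$ and
$Y_2\subseteq X$ such that $\{\Delta\}\cup Y_1$ is full for $ZT$, and
$\{\Delta\}\cup Y_2$ lifts a full set for $B/Z$. Then
$\{\Delta\}\cup Y_1\cup Y_2$ is full for $B$.

\subsection{A presentation for $B$}
\begin{lemma}\label{borel}
The following compact relations on $\{\Delta\}\cup Y_1\cup Y_2$ define $B$.
\begin{enumerate}
\item[(i)] The relations of a compact presentation for $ZT$.
\item[(ii)] For each relator of a compact presentation for $B/Z$, the relation
giving its value in $Z$.
\item[(iii)] For each $\nu\in Y_2$, the relation
$\nu^{h(1+\theta)}=\nu\,\nu^{h(\theta)}\zeta(s_\nu)$ with the appropriate
$s_\nu$, and $[\nu,\zeta(\theta^j)]=1$ for $0\le j\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\nu\in Y_2$, and let $L$ be the additive group of those $s$ for which
$\zeta(s)$ commutes with $\nu$ in $\Gamma$. Suppose that
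$\theta^j,\ldots,\theta^{j+3}\in L$, and put $s=(1+\theta)^2\theta^{j+2}$. Then
$\zeta(s)$ commutes with $\nu^{h(1+\theta)}$, because $\theta^{j+2}\in L$. It
commutes with $\nu^{h(\theta)}$, because
$s\theta^{-2}=\theta^j+2\theta^{j+1}+\theta^{j+2}\in L$. By (iii), $s\in L$, and
so $\theta^{j+4}\in L$. By induction $L=\GF(q)$.

Thus $Z$ is normal in $\Gamma$, and $|\Gamma/Z|\le|B/Z|$ by (ii).
\end{proof}

\subsection{Completing the presentation for $\SU(3,q)$}
\begin{theorem}\label{su3tame}
The group $\SU(3,q)$ is tame.
\end{theorem}
\begin{proof}
Hulpke and Seress \cite{HS} proved that at most seven of the relations $R(x)$ are
needed in the presentation of Section \ref{complete}; a proof also appears in
\cite[Section 4.2.2]{LGO}. Now apply Lemma \ref{borel}.
\end{proof}

\section{Presentations for groups of bounded rank}\label{bounded}

\subsection{Generators and notation}
In this section the rank is bounded, so we may assume that $q$ is large. Let
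$\widetilde G$ be a universal quasisimple group of classical type and twisted
rank at least 2. Let $T$ be its diagonal subgroup and $X_\alpha$ its root
subgroups. If both $\alpha$ and $2\alpha$ are roots, we use only $\alpha$ as an
index, so that $X_\alpha$ has order $q^3$.

Each $\langle X_\alpha,X_{-\alpha}\rangle$ is $\SL(2,q)$, $\SL(2,q^2)$ or
$\SU(3,q)$. Hence $L_\alpha=\langle X_\alpha,X_{-\alpha}\rangle T$ is tame, by
Theorems \ref{sl2tame} and \ref{su3tame} and Lemma \ref{ext}. Choose a full set
$Y$ for $T$, and a full set $Y_\alpha=Y_{-\alpha}$ for each
$\langle X_\alpha,X_{-\alpha}\rangle$. Their union is full for $\widetilde G$, by
the Bruhat decomposition.

For $\alpha\ne\pm\beta$, let $\Psi(\alpha,\beta)$ be the set of roots
$i\alpha+j\beta$ with $i,j$ real and positive. For $x\in X_\alpha$ and
$y\in X_\beta$, the \emph{commutator relation} for $(x,y)$ writes $[x,y]$ as a
product of elements of the $X_\gamma$ with $\gamma\in\Psi(\alpha,\beta)$. The
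relations holding in the subgroups $L_\alpha$, together with all commutator
relations, define $\widetilde G$. This is Steinberg's presentation, with some
redundancy; see \cite{St62,St81,BGKLP}.

\begin{lemma}\label{orbits}
If $\alpha\ne\pm\beta$, then $X_\beta$ has a subset $C_{\alpha\beta}$ of bounded
size whose conjugates under $C_T(X_\alpha)$ generate $X_\beta$.
\end{lemma}
\begin{proof}
Choose a cocharacter $\lambda$ of the maximal split torus with
$\langle\alpha,\lambda\rangle=0$ and $k=\langle\beta,\lambda\rangle>0$. Only
finitely many root systems occur, so we may take $k$ bounded. For
$s\in\GF(q)^\times$, the element $\lambda(s)\in T$ centralises $X_\alpha$. The
group $X_\beta$ has a series with at most two factors, each a $\GF(q)$-space of
dimension at most 2 on which $\lambda(s)$ acts as $s^k$ or $s^{2k}$. A line in
such a factor is a union of at most $2k+1$ orbits.
\end{proof}

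\subsection{A presentation for $\widetilde G$}
\begin{theorem}\label{univ}
The following relations on $Y\cup\bigcup_\alpha Y_\alpha$ define $\widetilde G$,
which is therefore tame.
\begin{enumerate}
\item[(i)] For each pair $\pm\alpha$, the relations of a compact presentation for
$L_\alpha$ on $Y\cup Y_\alpha$.
\item[(ii)] For $\alpha\ne\pm\beta$, the commutator relations for
$(x,y)\in C_{\beta\alpha}\times C_{\alpha\beta}$, each root element being written
as a compact word in the generators of its own $L_\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove all commutator relations for $X_\alpha$ and $X_\beta$ by induction on
$|\Psi|$, where $\Psi=\Psi(\alpha,\beta)$. Let
$M=\langle X_\gamma:\gamma\in\Psi\rangle\le\Gamma$. By induction, the commutator
relations hold for any two roots of $\Psi\cup\{\alpha\}$, and for any two of
$\Psi\cup\{\beta\}$. So $M$ maps injectively to $\widetilde G$, and is normalised
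by $X_\alpha$, $X_\beta$ and $T$.

Work modulo $M$. Each $x\in C_{\beta\alpha}$ commutes with $C_{\alpha\beta}$,
hence with its conjugates under $C_T(X_\alpha)$, and hence with $X_\beta$.
Conjugating by $T$, we find that $X_\alpha$ commutes with $X_\beta$. Thus $[x,y]$
lies in $M$ for all $x\in X_\alpha$ and $y\in X_\beta$, and its value is
determined by its image in $\widetilde G$.
\end{proof}

\subsection{Standard generators in bounded rank}
We use the product theorem \cite{BGT,PS}: there is $\epsilon>0$, depending only
on the rank, such that every generating set $X$ of a finite simple group $H$ of
Lie type has $X^3=H$ or $|X^3|\ge|X|^{1+\epsilon}$.

\begin{lemma}\label{growth}
Let $G$ be a quasisimple classical group of bounded rank, generated by a set $X$
with $|X|\ge(q-1)/2$. Then every element of $G$ is a product of boundedly many
elements of $X\cup X^{-1}$. In particular, a generating set of bounded size is
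full if it contains an element of order at least $(q-1)/2$.
\end{lemma}
\begin{proof}
The centre $Z$ has bounded order, and $|G|=q^{O(1)}$. Boundedly many applications
of the product theorem to $G/Z$ give a bounded $k$ such that
$X_1=(X\cup X^{-1}\cup\{1\})^k$ meets every coset of $Z$. By Schreier's lemma,
$Z\cap X_1^3$ generates $Z$, so $G=X_1^{3|Z|+1}$. For the last statement, adjoin
all powers of the given element to the generating set.
\end{proof}

\begin{theorem}\label{smallrank}
A classical group $G$ of bounded rank is tame, and its standard generators form a
full set. The same is true of its central quotients.
\end{theorem}
\begin{proof}
The cyclic groups $\Omega^\pm(2,q)$ present no difficulty. Every other $G$ is a
central quotient of $\SL(2,q)$, $\SL(2,q^2)$, $\SL(2,q)\times\SL(2,q)$,
$\SU(3,q)$ or a group $\widetilde G$ as above. So it is tame by Lemma \ref{ext}.

The standard generators are recorded in \cite[Sections 3--11]{LGO}. The one
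labelled $\delta$ has order at least $(q-1)/2$, so Lemma \ref{growth} applies
unless $G=\Omega^+(4,q)$. In that case the standard generators include generators
for each of the two factors $\SL(2,q)$, with an element of order $q-1$ in each,
and we apply the lemma to the factors.
\end{proof}

\section{Presentations for groups of arbitrary rank}\label{large}

\subsection{Generators and notation}
Write the natural module of the classical group $G$ as
$W_0\oplus W_1\oplus\cdots\oplus W_n$. In the linear case $W_0=0$ and
$W_i=\langle e_i\rangle$. Otherwise the $W_i=\langle e_i,f_i\rangle$, for
$i\ge1$, are the hyperbolic planes of the standard basis, and $W_0$ is
anisotropic of dimension at most 2. By Theorem \ref{smallrank} we may assume that
$n\ge9$.

For $I\subseteq\{1,\ldots,n\}$, let $G_I$ consist of the elements of $G$ that
preserve $W_0\oplus\bigoplus_{i\in I}W_i$ and act trivially on the other
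summands. Put $G_m=G_{\{1,\ldots,m\}}$. This is a group of the same family as
$G$, and is quasisimple if $m\ge4$. Permuting suffices embeds $A_n$ in $G$.

Let $U$ and $V$ be the matrices that permute the suffices as $(1,2)$ and
$(1,\ldots,n)$. For linear and orthogonal groups we insert a sign $-1$ in the map
$W_2\to W_1$ induced by $U$, and a sign $(-1)^{n+1}$ in the map $W_n\to W_1$
induced by $V$. We need only one property of the standard generators.
\begin{enumerate}
\item[(S)] There is a subset $S_0$ of $G_2$, of bounded size, containing $U$ and
independent of $n$, such that the standard generating set of $G_n$ is equivalent
to $S_0\cup\{V\}$ for every $n\ge4$.
\end{enumerate}
This is read from the formulae for the standard generators in
\cite[Sections 5--11]{LGO}. Apart from the cycle $v$, they have the form
$s^{\pm1}$ or $(s^{\pm1})^{V^{-1}}$, as $s$ runs over such a set $S_0$, and $U$ is
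one of them. Moreover $v=V$, except in the linear case. There
$v=(VU^{-1})^{n-1}V^{-1}$ and $V=v^{-1}(U^{-1}v)^{n-1}$ if $nq$ is odd, while
$v=V^{n-1}$ and $V=v^{n-1}$ otherwise.

An \emph{interval cycle} is a permutation $(i,i+1,\ldots,j)$ with $j-i$ even.

\begin{lemma}\label{words}
The following are compact in the standard generators of $G$: the standard
generators of $G_m$ for $4\le m\le n$; all elements of $G_8$; all interval
cycles; and all scalars in $G$. Conversely, the standard generators of $G$ are
compact in $G_8\cup\{\kappa_n\}$.
\end{lemma}
\begin{proof}
As in \eqref{cycle}, the matrix $V_m=V^{1-m}(VU)^{m-1}$ plays the part of $V$ for
$G_m$. With (S) and Theorem \ref{smallrank}, this deals with the first two items.
An interval cycle of length $m$ is a conjugate of $V_m$ by a power of $V$.

Let $\lambda$ be a scalar in $G$. Let $D\in G_2$ act as $\lambda^{-1}$ on $W_1$,
as $\lambda$ on $W_2$, and trivially on $W_0$. Since $VU$ preserves $W_1$ and
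permutes $W_2,\ldots,W_n$ cyclically, the product $\prod_{i=0}^{n-2}D^{(VU)^i}$
differs from $\lambda$ by an element of $G_8$. This product is compact by
\eqref{horner}.

The converse follows from (S), since $V$ is $\kappa_n$ or $\kappa_nU$.
\end{proof}

\subsection{An amalgam}\label{blocks}
Divide $\{1,\ldots,n\}$ into consecutive intervals $E,B_1,\ldots,B_N$, where $E$
may be empty and the \emph{blocks} $B_i$ have equal size. Let $A\le A_n$ be the
copy of $A_N$ that permutes the blocks, preserving the order within each and
fixing $E$ pointwise. For $I\subseteq\{1,\ldots,N\}$, let $\Alt(I)\le A$ be the
alternating group on $I$, and let $H_I=G_{I'}$, where
$I'=E\cup\bigcup_{i\in I}B_i$. We write $\Alt[i,j]$ for $\Alt(\{i,\ldots,j\})$,
and $H_j$ for $H_{\{1,\ldots,j\}}$.

\begin{theorem}\label{amalgam}
Let $8\le m\le N$. Suppose that a group $\Gamma$ is generated by the images of
homomorphisms $\theta\colon H_m\to\Gamma$ and $\pi\colon A\to\Gamma$ such that
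\begin{enumerate}
\item[(i)] $\theta$ and $\pi$ agree on $\Alt[1,m]$;
\item[(ii)] $\theta(H_4)$ commutes with $\pi(\Alt[5,N])$.
\end{enumerate}
Then $\Gamma$ is a homomorphic image of $G$.
\end{theorem}
\begin{proof}
For a set $I$ of four blocks, choose $w\in A$ with $Iw=\{1,2,3,4\}$, and define
$\phi_I\colon H_I\to\Gamma$ by $\phi_I(g)=\theta(g^w)^{\pi(w)^{-1}}$. The
stabiliser of $\{1,2,3,4\}$ in $A$ is generated by $\Alt[5,N]$ and elements of
$\Alt[1,m]$. For $s$ of either kind and $g\in H_4$ we have
$\theta(g^s)=\theta(g)^{\pi(s)}$. So $\phi_I$ does not depend on $w$, and
$\phi_{Is}(g^s)=\phi_I(g)^{\pi(s)}$ for all $s\in A$.

By (i), $\phi_I$ agrees with $\pi$ on $\Alt(I)$, and is the restriction of
$\theta$ if $I\subseteq\{1,\ldots,m\}$. Any two sets of four blocks can be moved
together into $\{1,\ldots,m\}$. Hence $\phi_I$ and $\phi_J$ agree on
$H_I\cap H_J$.

Let $\widetilde G$ be the universal version of $G$. Choose fundamental roots so
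that the corresponding subgroups of rank one are $K_1,\ldots,K_{n-1}$, where
$K_i$ maps into $G_{\{i,i+1\}}$, and, in the non-linear cases, a further subgroup
$K_0$ that maps into $G_2$. The Curtis--Tits theorem \cite[Theorem 2.9.3]{GLS}
states that $\widetilde G$ is the universal completion of the amalgam of the
subgroups $\langle K_i,K_j\rangle$. Each of these maps into some $H_I$ with
$|I|=4$. So the $\phi_I$ induce a homomorphism
$\phi\colon\widetilde G\to\Gamma$.

The kernel of $\widetilde G\to G$ is trivial, or is generated by the element $-1$
of a spin group. In either case, the $K_i$ that map into $H_m$ generate the whole
preimage of $H_m$, and on this preimage $\phi$ is induced by $\theta$. So $\phi$
factors through $G$, and its image contains $\theta(H_m)$. Finally, a 3-cycle on
three consecutive blocks lies in the image of the group generated by those $K_i$,
with $i\ge1$, that are supported on these blocks. On that group $\phi$ is induced
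by a single $\phi_I$. Such 3-cycles generate $A$, so the image of $\phi$ contains
$\pi(A)$.
\end{proof}

\subsection{A presentation for $G$ and its central quotients}
\begin{proof}[Proof of Theorem $\ref{main}$]
For $n\le8$ apply Theorem \ref{smallrank}. For $n\ge9$, let $X$ be the standard
generating set of $G_8$, and let $Y=\{z,\kappa_n\}$. We impose the following
relations on $X\cup Y$.
\begin{enumerate}
\item[(i)] The relations of compact presentations for $G_8$ on $X$ and for $A_n$
on $Y$.
\item[(ii)] Relations equating words on $X$ and on $Y$ for the generators $z$ and
$\kappa_8$ of $A_8$.
\item[(iii)] Relations stating that the standard generators of $G_4$, written on
$X$, commute with the translates of $z$ and $\kappa_{n-4}$ to $\{5,\ldots,n\}$,
written on $Y$.
\end{enumerate}
All words may be taken to be compact, by Theorem \ref{smallrank}, Corollary
\ref{alt} and \eqref{cycle}. These relations define $G$, by Theorem \ref{amalgam}
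with $E$ empty, blocks of size 1, and $m=8$.

By Lemma \ref{words}, $X\cup Y$ is equivalent to the standard generating set, so
Lemma \ref{change} gives the required presentation. A central subgroup of $G$ is
generated by one scalar, which is compact by Lemma \ref{words}.
\end{proof}

\section{Presentations with few relations}\label{six}

\subsection{Generators and notation}
Let $N\ge25$ be an integer, to be fixed later. We use the notation of Section
\ref{blocks}, taking as block size the largest odd integer $\ell\le n/N$. Then
$e=|E|<2N$, and we assume that $n$ is so large that $\ell\ge2N+8$. Until $N$ is
fixed, the sizes of compact words may depend on $N$, but every number described
as bounded is bounded independently of $N$.

\begin{lemma}\label{y}
There is $y\in G_8$ such that $\{y\}\cup A_8$ is full for $G_8$.
\end{lemma}
\begin{proof}
Every non-trivial element of a finite simple group belongs to a generating pair
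\cite{GK}. Since $G_4$ is quasisimple, $G_4=\langle z,y_0\rangle$ for some $y_0$.
Let $\omega$ be a primitive element of $\GF(q)$. Let $d$ multiply $e_5$ and $f_6$
by $\omega^{-1}$, multiply $e_6$ and $f_5$ by $\omega$, and fix the other basis
vectors; in the linear case ignore the $f_i$. Put $y=y_0d$.

Then $[y,(6,7,8)]=[d,(6,7,8)]$ is an $A_8$-conjugate of $d$. So $d$ and $y_0$ are
compact in $\{y\}\cup A_8$. Since $\langle G_4,A_8\rangle=G_8$ and $d$ has order
$q-1$, Lemma \ref{growth} applies.
\end{proof}

\begin{lemma}\label{u}
There is $u\in H_9$ with the following properties.
\begin{enumerate}
\item[(i)] For $9\le j\le N$, the set $\{u\}\cup\Alt[1,j]$ is equivalent to the
standard generating set of $H_j$.
\item[(ii)] The element $u$ is a product of boundedly many conjugates $c^w$,
where $c\in\Alt[1,9]$ and $w$ is compact in $\{u\}\cup\Alt[1,9]$.
\end{enumerate}
\end{lemma}
\begin{proof}
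In this proof $V$ denotes the long cycle of $H_9$. For $g\in G_8$ and $i\le9$,
let $g^{[i]}$ be the conjugate of $g$ by $V^{e+(i-1)\ell}$, which is the copy of
$g$ on the first eight points of $B_i$. Choose 3-cycles $z_1,z_2\in A_5$ with
$[z_1,z_2]=z$, and take $y$ from Lemma \ref{y}. Let $\kappa=(1,\ldots,2\ell-1)$
and $\kappa'=(2\ell+1,\ldots,4\ell-1)$. Define
$$u=\kappa^{-1}\kappa'\,z_1^{[5]}\,z_2^{[6]}\,y^{[7]} .$$
The five factors have disjoint supports, and none involves $B_8$ or $B_9$. For
the block permutations $c_1=(5,8,9)$ and $c_2=(6,8,9)$ we have
$[u,c_1]=(z_1^{[5]})^{-1}z_1^{[8]}$ and $[u,c_2]=(z_2^{[6]})^{-1}z_2^{[8]}$. Hence
\begin{equation}\label{extract}
[[u,c_1],[u,c_2]]=z^{[8]} .
\end{equation}

We now prove (i). A 3-cycle on consecutive blocks is the $\ell$th power of an
interval cycle. So, by Lemma \ref{words}, $u$ and the elements of $\Alt[1,j]$ are
compact in the standard generators of $H_j$.

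For the converse, work with words on $\{u\}\cup\Alt[1,j]$. By \eqref{extract},
$z^{[1]}$ is compact. On $\{1,\ldots,2\ell-1\}$ the element $u$ acts as
$\kappa^{-1}$, so all interval 3-cycles on this set are compact. By
\eqref{horner} and the identity
\begin{equation}\label{join}
(i',\ldots,i'')(i,\ldots,i')=(i,\ldots,i'')\qquad(i<i'<i''),
\end{equation}
so are all interval cycles on this set. It contains $E$, $B_1$ and the first
three points of $B_2$. Conjugating by $\Alt[1,j]$, we obtain the interval cycles
within $B_i$ and the first three points of $B_{i+1}$, for each $i<j$, and those
within $B_j$. By \eqref{join}, every interval cycle in $H_j$ is compact.

It follows that the elements of $A_8$ and the first four factors of $u$ are
compact. Hence so is $y^{[7]}$, and so is $y$, its conjugate by a power of an
interval cycle. Lemmas \ref{y} and \ref{words} complete the proof of (i).

To prove (ii), let $c_3$ be the block permutation $(1,3)(2,4)$. Then
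$\kappa^{-1}\kappa'=[\kappa,c_3^{V^{-e}}]$ is a product of two conjugates of
$c_3$. The class of $z$ in $G_8$ generates $G_8$, and has at least $q-1$
elements, as conjugation by diagonal matrices shows. By Lemma \ref{growth}, each
of $z_1$, $z_2$ and $y$ is a product of boundedly many $G_8$-conjugates of
$z^{\pm1}$. By \eqref{extract}, $z^{[8]}$ is a product of eight conjugates of
$c_1^{\pm1}$ and $c_2^{\pm1}$. All conjugating elements are products of boundedly
many powers of $V$, elements of $G_8$, and copies of $u$ and $\kappa$. They are
compact by (i).
\end{proof}

By Theorem \ref{main} and Lemmas \ref{change} and \ref{u}(i), $H_{11}$ has a
presentation on $\{u\}\cup\Alt[1,11]$ with a bounded set $R$ of compact relators.
By Lemma \ref{u}(ii), it also satisfies a compact relator
$$\rho=u^{-1}\prod_i c_i^{w_i},$$
where the $c_i$ now denote elements of $\Alt[1,9]$. Let $\mathcal W$ consist of
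$1$ and the words $w_i$. List the words $\sigma^{w^{-1}}$, for
$\sigma\in R\cup\{\rho\}$ and $w\in\mathcal W$, as $r_1,\ldots,r_{t-1}$. The
exponent sum of $u$ in $\rho$ is $-1$. So we may choose a power $r_t$ of $\rho$
such that $u$ has exponent sum $1$ in $r_1\cdots r_t$. The exponent needed is
$(rq)^{O(1)}$.

The number $t$ is at most an absolute constant $t_0$. Using Dirichlet's theorem,
we now fix $N\ge 11t_0+25$ such that $N-2$ is a prime congruent to $11$ modulo
$12$. For such $N$, the group $A\cong A_N$ has a presentation with two generators
and four relations \cite[Section 3.1]{JEMS}. As $N$ is an absolute constant,
every element of $A$ is a word of bounded length in these generators.

Choose $g_1,\ldots,g_t\in\Alt[1,N-3]$ such that the sets
$J_i=\{1,\ldots,11\}g_i$ are pairwise disjoint, and put
$$\Pi=r_1^{g_1}r_2^{g_2}\cdots r_t^{g_t}.$$
In $A$, let $\gamma=(N-2,N-1,N)$, $\gamma'=(N-4,N-3,N-2)$ and
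$h=(10,11,\ldots,N-3)\gamma$. The long cycle of $h$ has length $N-12$, which is
prime to 6. So $h$ is even, and each of its two cycles is a power of $h$. It
follows that $\langle h,\gamma'\rangle=\Alt[10,N]$. Choose $h'\in\Alt[10,N]$ with
$(\gamma')^{h'}=\gamma$.

\subsection{A presentation for a central extension of $G$}
\begin{theorem}\label{compress}
The following six relations, on $u$ and the two generators of $A$, define a
perfect central extension $\Gamma$ of $G$. The kernel of $\Gamma\to G$ is
generated by $R$.
\begin{enumerate}
\item[(i)] The four defining relations for $A$.
\item[(ii)] $[u,h]=1$.
\item[(iii)] $u^{h'}=u\,\Pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
The relations hold in $G$, and $G=\langle u,A\rangle$ by Lemma \ref{u}(i).

We first split (iii) into two relations. By (ii), $\gamma$ commutes with $u$. It
also commutes with $\Alt[1,N-3]$, hence with $\Pi$, and hence with $u^{h'}$. So
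$u$ commutes with $\gamma'$, and therefore with
$\langle h,\gamma'\rangle=\Alt[10,N]$. In particular $u^{h'}=u$, so $\Pi=1$.

Each $r_i$ is a word on $\{u\}\cup\Alt[1,11]$. Thus $r_i^{g_i}$ centralises the
alternating group on the complement of $J_i$. Since $\Pi=1$, it is also a word in
the other factors of $\Pi$. So it centralises the alternating group on the
complement of $\bigcup_{j\ne i}J_j$. These two complements cover
$\{1,\ldots,N\}$ and have at least three points in common. Hence $r_i^{g_i}$
centralises $A$, and so does $r_i$.

By the choice of the $r_i$, every member of $R\cup\{\rho\}$ centralises
$M=\langle A^w:w\in\mathcal W\rangle$. Now $A\le M$ and $u\rho\in M$, so
$\Gamma=\langle M,\rho\rangle$. It follows that $\rho$ is central in $\Gamma$, and
then that every member of $R$ is central. Put $Z=\langle R\rangle$.

In $\Gamma/Z$, the defining relations for $H_{11}$ hold on
$\{u\}\cup\Alt[1,11]$. The image of $H_4$ commutes with $\Alt[5,11]$, as it does
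in $H_{11}$. It commutes with $\Alt[10,N]$, because
$H_4\le H_9=\langle u,\Alt[1,9]\rangle$. These two groups generate $\Alt[5,N]$.
Theorem \ref{amalgam}, with $m=11$, now shows that $\Gamma/Z\cong G$.

Finally, $A$ is perfect and $u$ has exponent sum 1 in $\Pi$, so $\Gamma$ is
perfect.
\end{proof}

\subsection{Standard generators and central quotients}
\begin{proof}[Proof of Theorem $\ref{few}$]
In large rank, $\widetilde G$ is the universal central extension of $G$
\cite[Section 6.1]{GLS}. So the kernel $Z$ in Theorem \ref{compress} is trivial
unless $G$ is orthogonal and $q$ is odd, when it has order at most 2. If $Z\ne1$
then it is generated by one member of $R$, which we add as a seventh relator.

This gives a compact presentation for $G$ on three generators with at most $k$
relations. By Lemma \ref{u}(i) with $j=N$, these generators are equivalent to the
standard generators. Lemma \ref{change} rewrites the presentation on the latter,
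at the cost of $s$ relations. As in the proof of Theorem \ref{main}, one compact
relator defines any central quotient.
\end{proof}

\section{Scope of the results}
Theorem \ref{sympres} requires only a prime and a primitive root. It can replace
Moore's presentation wherever that occurs in \cite{LGO}.

Theorems \ref{main} and \ref{few} are less explicit. We have not computed $c$ or
$r_0$, which depend on the constants in (A1)--(A3) and in the product theorem.
The set $C$ of Theorem \ref{field} comes from a probabilistic argument, and the
corresponding exponents are discrete logarithms. Unlike those of \cite{LGO}, our
presentations have not been implemented.

We do not know whether the relation counts of Theorem \ref{few} hold in every
rank, or whether they can be lowered to the minimum allowed by the Schur
multiplier. The second question is related to Wilson's conjecture, discussed in
\cite{JEMS}, that the universal cover of every finite simple group can be defined
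by two relations.

\end{document}
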